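\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Directed polymer with an arbitrary jump law]
{Continuity of the free energy of directed polymers with an arbitrary jump law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider directed polymers on $\N\times\Z^d$ whose weights may vanish.
For every random walk with unbounded jumps, we prove that the free energy in
a Bernoulli environment exists and is jointly continuous up to
$\beta=-\infty$. Nothing is assumed about the tail, the symmetry or the
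regularity of the jump law. More generally, the free energy is a continuous
function of the jump law and the weight law together, in the whole percolating
phase and under a fractional moment condition that holds whenever the weights
have finite mean. The main step extends the Comets--Vargas formula to this
setting. For polynomial tails, the formula also gives the asymptotics of the
free energy at high density and low temperature.
\end{abstract}

\maketitle

\section{Introduction and main results}

A directed polymer is a random walk $((X_n)_{n\ge0},P)$ on $\Z^d$, started at
the origin, whose law is tilted by an i.i.d.\ field
$((\eta(j,x))_{(j,x)\in\N\times\Z^d},Q)$. Its partition function is
\[
Z_n^{\eta,\beta}=P\Bigl[\exp\Bigl\{\beta\sum_{j=1}^n\eta(j,X_j)\Bigr\}\Bigr],
\]
where square brackets denote expectation. The free energy is the limit of
$n^{-1}\log Z_n^{\eta,\beta}$. When $\eta$ is Bernoulli with $Q(\eta=1)=p$, we
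call it $\varphi(p,\beta)$. In that case the model also makes sense at
$\beta=-\infty$, where the partition function is the probability of avoiding
the obstacles $\{\eta=1\}$ up to time $n$.

\subsection{Zero temperature limits and the jump law}
Comets, Fukushima, Nakajima and Yoshida~\cite{CFNY} considered the jump law
\begin{equation}\label{stretched}
f(x)=c_1\exp\{-c_2|x|_1^\alpha\}
\end{equation}
and proved for $0<\alpha<d$ that $\varphi$ is jointly continuous up to
$\beta=-\infty$. Nakajima~\cite{Nak} extended this to all $\alpha>0$, and
observed that his proof covers certain other radial laws with a smooth,
regularly growing exponent. For the nearest neighbor walk in the supercritical
phase, existence at $\beta=-\infty$ is due to
Garet--Gou\'er\'e--Marchand~\cite{GGM}. Continuity in that case is due to
Fukushima--Junk~\cite{FJ22}, who note that their results extend to finite range
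models.

These proofs of continuity reroute a path around obstacles and estimate the
cost of the detour. For a general jump law there is no evident bound on this
cost. The support may have huge gaps or lie in a half space, neighboring jumps
may have unrelated probabilities, and $\log Z_n^{\eta,-\infty}$ need not be
integrable. We show by a different method that continuity nevertheless holds
for every jump law. The Bernoulli assumption can be removed as well.

\subsection{Setting and results}
Let the jump law $f$ be an arbitrary probability on $\Z^d$, $d\ge1$, and let
$\cS$ be its support. Under $Q$, let $(w(j,x))$ be i.i.d.\ with law $\nu$ on
$[0,\infty)$. The model above is the case $w=e^{\beta\eta}$, or $w=1-\eta$ when
$\beta=-\infty$. Put
\[
Z_n(x)=P\Bigl[\prod_{j=1}^nw(j,X_j);\,X_n=x\Bigr],\qquad Z_n=\sum_xZ_n(x),
\]
and $\Omega_\infty=\{Z_n>0\text{ for all }n\}$. Let $q_c(f)$ be the critical
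density of open sites for oriented site percolation on $\N\times\Z^d$ with
steps in $\{1\}\times\cS$. Define
\[
g(\theta)=\sum_xf(x)^\theta\int t^\theta\,\nu({\rm d}t),\qquad
\Theta=\{\theta\in(0,1]:g(\theta)<\infty\},
\]
and $\theta_f=\inf\{\theta>0:\sum_xf(x)^\theta<\infty\}\in[0,1]$. We assume
\begin{equation}\label{H}
\nu((0,\infty))>q_c(f)\quad\text{and}\quad\Theta\ne\emptyset.
\end{equation}
The second condition holds for every $f$ if $\nu$ has finite mean. If $\cS$ is
infinite and $\nu\neq\delta_0$, then almost surely every site has a successor of
positive weight. So for unbounded jumps the first condition only says that
$\nu\ne\delta_0$, and then $Q(\Omega_\infty)=1$.

\begin{theorem}\label{main}
Assume \eqref{H}.
\begin{enumerate}
\item[(i)] There is a constant $\varphi(f,\nu)\in\R$ such that
$n^{-1}\log Z_n\to\varphi(f,\nu)$ almost surely on $\Omega_\infty$.
\item[(ii)] Suppose that $f_k\to f$ pointwise, that $\nu_k\to\nu$ weakly, and
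that the associated functions satisfy $g_k(\theta)\to g(\theta)$ for every
$\theta\in\Theta$. Then $(f_k,\nu_k)$ satisfies \eqref{H} for large $k$, and
$\varphi(f_k,\nu_k)\to\varphi(f,\nu)$.
\end{enumerate}
\end{theorem}

For a fixed walk, the hypothesis of (ii) holds as soon as $\nu_k\to\nu$ weakly
and the means are finite and converge to the finite mean of $\nu$. The
following is therefore a special case.

\begin{corollary}\label{bernoulli}
For every random walk on $\Z^d$ with unbounded jumps, the free energy
$\varphi(p,\beta)$ exists almost surely, is finite, and is jointly continuous on
$[0,1]\times[-\infty,\infty)\setminus\{(1,-\infty)\}$.
\end{corollary}

Theorem~\ref{main} also shows that the free energy is the limit of the free
energies of the finite range truncations of the walk. For the law
\eqref{stretched} it gives joint continuity in $(\alpha,c_2,p,\beta)$. This
includes the nearest neighbor limit $\alpha=\infty$ whenever the limiting model
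is supercritical.

The upper semicontinuity in Theorem~\ref{main} comes from an exact formula.

\begin{theorem}\label{formula}
Assume \eqref{H}. Then
\begin{equation}\label{CV}
\varphi(f,\nu)=\inf_{n\ge1}\ \inf_{0<\theta\le1}\
\frac1{n\theta}\log\sum_xQ[Z_n(x)^\theta].
\end{equation}
Moreover, for every $\epsilon>0$ there is $c>0$ such that
$Q(Z_n\ge e^{(\varphi(f,\nu)+\epsilon)n})\le e^{-cn}$ for all $n$.
\end{theorem}

\begin{remark}
The right side of \eqref{CV} is $+\infty$ if $\Theta=\emptyset$. So the formula
is proved for every supercritical model for which its right side is finite.

If $h$ is a jump law with $\theta_h=1$, then \eqref{CV} reads
$\varphi(h,\nu)=\log Q[w]$. Hence, among conditions on the weights that do not
depend on the walk, a finite mean is necessary for (i) and convergence of the
means is necessary for (ii). Pointwise convergence of the jump laws is not
sufficient either. Indeed, $f_k=(1-\frac1k)f+\frac1kh$ has free energy
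$\log Q[w]$ for every $k$, and this is in general larger than $\varphi(f,\nu)$.
\end{remark}

Our last result concerns the exceptional point of Corollary~\ref{bernoulli}.
For the law \eqref{stretched}, it is shown in~\cite{CFNY} that
$\varphi(p,-\infty)$ diverges like a power of $1-p$. For polynomial tails the
divergence is logarithmic, and we can treat all directions of approach at once.
Note that $\theta_f=d/a$ when $f(x)=|x|^{-a+o(1)}$.

\begin{theorem}\label{density}
If $\theta_f>0$, then as $(p,\beta)\to(1,-\infty)$,
\[
\varphi(p,\beta)\sim\max\bigl\{\beta,\ \theta_f^{-1}\log(1-p)\bigr\}.
\]
\end{theorem}

\subsection{Related works}
The papers~\cite{Nak,FJ22} deduce continuity from concentration inequalities
and rates of convergence that are uniform in the temperature. Our argument is
qualitative. It gives neither such rates nor a modulus of continuity. The zero
temperature limit for a Brownian polymer is treated in~\cite{FJ19}.

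Formula \eqref{CV} was found by Comets--Vargas~\cite{CV} for the simple random
walk at finite $\beta$ in a bounded or Gaussian environment.
Liu--Watbled~\cite{LW} extended it to more general environments. The inequality
``$\le$'' is proved below as in~\cite{CV}. There the reverse inequality comes
from exponential concentration of $\log Z_n$, which we do not have at our
disposal. Polymers with general reference walks have been studied at positive
temperature by Bates~\cite{Bat} and Junk--Lacoin~\cite{JL}, among others. The
equality of the quenched and annealed free energies for very heavy tails at
finite $\beta$ is due to Viveros~\cite{Viv}.

Several known ideas enter the proof. Section~\ref{restart} uses a restart
argument of the kind familiar in oriented percolation, compare~\cite{GGM,HS}.
Subsection~\ref{heavy} adapts the rare stretch strategy for pinning
models~\cite{GT}. Subsection~\ref{light} turns a law of large numbers into an
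exponential bound by coarse graining, as Kesten~\cite{Kes} does for first
passage percolation. What is new there is the choice of scale and the treatment
of long jumps, which make the coarse graining work without any regularity of
$f$. The Appendix uses the second moment computation of
Fill--Pemantle~\cite{FP} on the hypercube. It implies that percolation with
infinitely many steps survives truncation, which for bond percolation is a
theorem of Alves--Hil\'ario--de Lima--Valesin~\cite{AHLV}. The only substantial
results that we use without proof are two estimates of
Hartarsky--Szab\'o~\cite{HS}, stated in the Appendix.

\subsection{Organization of the paper}
In Section~\ref{proofs} we reduce Theorems~\ref{main} and~\ref{formula} to three
propositions. One of them bounds the free energy from below by finite volume
quantities and is proved in Section~\ref{restart}. The key one matches this
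bound with \eqref{CV} and is proved in Section~\ref{keyproof}.
Theorem~\ref{density} is proved in Section~\ref{HD}. The remaining proposition
concerns percolation only and is proved in the Appendix.

\section{Proof of Theorems~\ref{main} and~\ref{formula}}\label{proofs}

The law of the environment does not change if each time slice is translated by
its own deterministic vector. We call this \emph{shear invariance}. It allows us
to replace $X_n$ by $X_n-ns$, so we assume from now on that $0\in\cS$. We write
$\vartheta_{k,x}$ for the shift of the environment that makes $(k,x)$ the origin.
The contributions to $Z_n$ and $Z_n(x)$ of the paths with all steps in $S$ are
denoted by $Z_n^S$ and $Z_n^S(x)$. Positive constants $c,C$ may change from line
to line.

\subsection{Fractional moments}
Let $G_n(\theta)=\sum_xQ[Z_n(x)^\theta]$ for $0<\theta\le 1$. Then $G_1=g$, and
$(a+b)^\theta\le a^\theta+b^\theta$ gives $G_{n+m}\le G_nG_m$. Keeping only the
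paths whose first $n-1$ steps are $0$, we see that $G_n(\theta)=\infty$ for
$\theta\notin\Theta$. The right side of \eqref{CV} is therefore
\[
\psi=\inf_{\theta\in\Theta}\Psi(\theta),\quad\text{where}\quad
\Psi(\theta)=\inf_n\frac{\log G_n(\theta)}{n\theta}
=\lim_{n\to\infty}\frac{\log G_n(\theta)}{n\theta}.
\]

\begin{lemma}\label{moments}
Let $\theta\in\Theta$ and $\epsilon>0$. There is a finite set $S\subset\cS$,
depending only on $f,\theta,\epsilon$, such that for all $n$,
\begin{equation}\label{chain}
Q[Z_n^\theta]\le e^{n\theta\Psi(\theta)}\le G_n(\theta)
\le(n+1)^{|S|}e^{\epsilon n}Q[(Z_n^S)^\theta].
\end{equation}
Consequently $\Psi(\theta)=\lim_n(n\theta)^{-1}\log Q[Z_n^\theta]$. On the
interval $\Theta$, the function $\Psi$ is non-decreasing and
$\theta\Psi(\theta)$ is convex.
\end{lemma}

\begin{proof}
Let $\mu_n=Z_n(\cdot)/Z_n$, with $\mu_n=\delta_0$ if $Z_n=0$. Then
\begin{equation}\label{markov}
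Z_{n+m}=Z_n\sum_x\mu_n(x)\,Z_m\circ\vartheta_{n,x}.
\end{equation}
By Jensen's inequality, $Q[Z_n^\theta]^j\le Q[Z_{jn}^\theta]\le G_{jn}(\theta)$.
Letting $j\to\infty$ gives the first inequality. The second holds by definition.

For the third, let $S\ni0$ be finite. Fix $I\subset\{1,\dots,n\}$ and
$s_i\in\cS\setminus S$ for $i\in I$. Consider the paths whose $i$-th step is
$s_i$ for $i\in I$ and lies in $S$ otherwise. They have at most $(n+1)^{|S|}$
endpoints. Replace each $s_i$ by $0$. By shear invariance, the total contribution
of these paths is stochastically dominated by
$Z_n^S\prod_{i\in I}(f(s_i)/f(0))$. Summing over $I$ and $(s_i)$, we get
\[
G_n(\theta)\le(n+1)^{|S|}
\Bigl(1+f(0)^{-\theta}\sum_{s\notin S}f(s)^\theta\Bigr)^nQ[(Z_n^S)^\theta],
\]
and it remains to take $S$ large. Monotonicity and convexity follow from
H\"older's inequality.
\end{proof}

We realize all weight laws on one space. Let $\omega(j,x)$ be independent and
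uniform on $(0,1)$, and let $w(j,x)$ be the quantile function of $\nu$ evaluated
at $\omega(j,x)$. Weak convergence of the laws then implies almost sure
convergence of the weights.

\begin{lemma}\label{usc}
Let $f_k\to f$ pointwise, $\nu_k\to\nu$ weakly and
$g_k(\theta)\to g(\theta)<\infty$. Then
$\limsup_k\Psi_k(\theta)\le\Psi(\theta)$. If $f_k=f$ for all $k$, then
$\Psi_k(\theta)\to\Psi(\theta)$.
\end{lemma}

\begin{proof}
Let $W_k(\pi)$ and $W(\pi)$ be the contributions of a path $\pi$ of length $n$
in the two models. We have $W_k(\pi)\to W(\pi)$ almost surely, and
\[
\sum_\pi Q[W_k(\pi)^\theta]=g_k(\theta)^n\to g(\theta)^n
=\sum_\pi Q[W(\pi)^\theta].
\]
By generalized dominated convergence,
$\sum_\pi Q[|W_k(\pi)-W(\pi)|^\theta]\to0$. Hence $G_n(\theta)$ converges for
each $n$, which gives the first claim. For fixed $f$, \eqref{chain} shows that
$(n\theta)^{-1}\log G_n(\theta)\to\Psi(\theta)$ uniformly in the weight law.
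This gives the second.
\end{proof}

\subsection{Three propositions}
Fix $q\in(q_c(f),\nu((0,\infty)))$. A site is \emph{open} if $\omega>1-q$ there.
A path is open if all its sites, except possibly the first, are open. The
\emph{cost} of a step $s\in\cS$ is $\chi(s)=1-\log f(s)\ge1$, and the cost of a
path is the sum of the costs of its steps. Put
\[
B_r=\Bigl\{s_1+\dots+s_k:\ k\ge0,\ s_i\in\cS,\ \sum_i\chi(s_i)\le r\Bigr\}.
\]
These sets are finite, contain $0$, and satisfy $B_r+B_t\subset B_{r+t}$.

\begin{proposition}\label{perc}
{\rm(a)} There are a finite set $S_0\subset\cS$ and increasing events
$A_1\supset A_2\supset\cdots$ with the following properties. The event $A_j$ is
determined by the open sites at times $1,\dots,j$. On $A_j$ there is an open
path of length $j$ from the origin with steps in $S_0$. Finally,
$A_\infty=\bigcap_jA_j$ satisfies $Q(A_\infty)>0$ and
$Q(A_j\setminus A_\infty)\le Ce^{-cj}$.

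{\rm(b)} There are $k_0\in\N$ and $c,C>0$ such that for each large integer $r$
one can choose $y_r\in\Z^d$ as follows. For every $x\in B_r$, with probability
at least $c$ there is an open path of cost at most $Cr$ from $(0,0)$ to
$(k_0r,y_r+x)$.
\end{proposition}

The other two propositions concern weights $w\le1$, for which $Z_n\le1$ and
$Z_n$ is non-increasing in $n$. Choose $\kappa\in(0,1)$ with
\begin{equation}\label{kappa}
\nu((\kappa,\infty))>q\quad\text{and}\quad f>\kappa\text{ on }S_0.
\end{equation}
Open sites then have weight at least $\kappa$. Hence $Z_j\ge e^{-\gamma j}$ on
$A_j$, where $\gamma=-2\log\kappa$. Define
\[
\varphi_0=\limsup_{m\to\infty}\frac1mQ[\log Z_m\mid A_m]\in[-\gamma,0].
\]

\begin{proposition}\label{lower}
There is a constant $C$, depending only on $(A_j)$ and $\kappa$, such that for
every pair $(f,\nu)$ satisfying $w\le1$ and \eqref{kappa}, and for every $m$,
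\begin{equation}\label{finitevol}
\liminf_{n\to\infty}\frac1n\log Z_n\ge\frac1mQ[\log Z_m\mid A_m]-\frac C{\sqrt m}
\quad\text{a.s.\ on }\Omega_\infty.
\end{equation}
Moreover, for every $\epsilon>0$,
\begin{equation}\label{weak}
\lim_{n\to\infty}Q(Z_n\ge e^{(\varphi_0+\epsilon)n})=0.
\end{equation}
\end{proposition}

\begin{proposition}\label{key}
If $w\le1$, then $\psi\le\varphi_0$.
\end{proposition}

\subsection{Deduction of the theorems}
Unbounded weights are handled by the next lemma. To indicate that $w$ is
replaced at every site by a function $w'$ of it, we write $Z_n[w']$,
$\Psi(\theta;w')$ and $\psi(w')$.

\begin{lemma}\label{trunc}
We have $\psi(w\wedge K)\uparrow\psi(w)$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Let $a$ be a real number larger than $\sup_K\psi(w\wedge K)$. We must show that
$\psi(w)\le a$. Fix $\theta_0\in\Theta$. By Lemma~\ref{usc},
$\Psi(\theta;w\wedge K)\to\Psi(\theta;w)$ for each $\theta\in\Theta$.

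Suppose that $\theta_f>0$. For $0<t<1$, the number
$\theta=t\theta_0+(1-t)\theta_f$ lies in $\Theta$. Monotonicity and convexity in
Lemma~\ref{moments}, applied to $w\wedge K$, give
\[
\theta\Psi(\theta;w\wedge K)\le t\theta_0\Psi(\theta_0;w)+(1-t)\theta_fa.
\]
Let $K\to\infty$ and then $t\to0$.

Suppose that $\theta_f=0$, and fix $\epsilon>0$. Put $\hat w=w\cdot(w\vee1)$.
Choose $\Gamma>0$ with $\Psi(\theta_0/2;\hat w)-\Gamma\le a$, and an integer
$J\ge\Gamma/\epsilon$. Set $K_1=1$. Given $K_j$, choose $\theta_j\le\theta_0/2$
with $\Psi(\theta_j;w\wedge K_j)<a$. Let $w_j$ equal $K_j$ on
$\{K_j<w\le K_{j+1}\}$ and $w$ elsewhere. By Lemma~\ref{usc} we can take
$K_{j+1}>K_j$ so large that $\Psi(\theta_j;w_j)<a$.

If $\sum\log^+w\le\Gamma n$ along a path of length $n$, then for some $j\le J$
the weights in $(K_j,K_{j+1}]$ contribute at most $\epsilon n$ to this sum. Thus
\[
Z_n\le e^{-\Gamma n}Z_n[\hat w]+e^{\epsilon n}\sum_{j\le J}Z_n[w_j].
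\]
Taking moments of order $\theta=\min_{j\le J}\theta_j$ and using
Lemma~\ref{moments}, we obtain $\Psi(\theta;w)\le a+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{formula}]
Let $a>\psi$ and choose $\theta$ with $\Psi(\theta)<a$. By \eqref{chain},
\begin{equation}\label{uppertail}
Q(Z_n\ge e^{an})\le e^{-n\theta(a-\Psi(\theta))}.
\end{equation}
Hence $\limsup_nn^{-1}\log Z_n\le\psi<\infty$ almost surely. If $w\le1$, then
Propositions~\ref{lower} and~\ref{key} give
$\liminf_nn^{-1}\log Z_n\ge\varphi_0\ge\psi$ on $\Omega_\infty$. This event has
positive probability, so the limit exists there and equals
$\psi=\varphi_0\in\R$.

In general, apply this to $(w\wedge K)/K$, which has the same event
$\Omega_\infty$. We find that
$\liminf_nn^{-1}\log Z_n\ge\psi(w\wedge K)>-\infty$ on $\Omega_\infty$.
Together with Lemma~\ref{trunc} and \eqref{uppertail}, this proves
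Theorem~\ref{main}(i) and Theorem~\ref{formula}.

Let $(f_k,\nu_k)$ be as in Theorem~\ref{main}(ii). For large $k$ this pair
satisfies \eqref{kappa}, so that $q_c(f_k)\le q<\nu_k((0,\infty))$. It therefore
satisfies \eqref{H}. Theorem~\ref{formula} and Lemma~\ref{usc} give
$\limsup_k\varphi(f_k,\nu_k)\le\varphi(f,\nu)$.

For the opposite bound, Lemma~\ref{trunc} allows us to truncate and rescale, and
so to assume that all weights are at most $1$. Then \eqref{finitevol} holds for
all large $k$ with the same events $A_m$ and the same constant $C$. Since
$\log Z_m\ge-\gamma m$ on $A_m$ in all these models, Fatou's lemma gives
\[
\liminf_{k\to\infty}\varphi(f_k,\nu_k)
\ge\frac1mQ[\log Z_m\mid A_m]-\frac C{\sqrt m}.
\]
The upper limit of the right side as $m\to\infty$ is
$\varphi_0=\varphi(f,\nu)$.
\end{proof}

\section{A restart argument}\label{restart}

In this section we prove Proposition~\ref{lower}. All constants depend only on
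$(A_j)$ and $\kappa$. The plan is to sample the endpoint of the polymer, test
whether it percolates, and sample again when the test fails.

Enlarge the probability space by variables $\xi_k$, $k\ge0$, which given the
environment are independent with laws $\mu_k$. Let $\mathcal G_k$ be generated
by the environment up to time $k$, and let
$\mathcal F_k=\mathcal G_k\vee\sigma(\xi_0,\dots,\xi_k)$. Define
\[
\tau_k=\inf\{j\ge1:\vartheta_{k,\xi_k}\omega\notin A_j\}.
\]
If $\sigma$ is a finite $(\mathcal F_k)$-stopping time, then
$\vartheta_{\sigma,\xi_\sigma}\omega$ is a copy of $\omega$ independent of
$\mathcal F_\sigma$, and $\sigma+\tau_\sigma$ is again a stopping time. Set
\[
D_{k,m}=\log^+\frac{Z_k\cdot Z_m\circ\vartheta_{k,\xi_k}}{Z_{k+m}},\qquad
Y_n=\log\frac{Z_n}{Z_{n+1}}\ge0,
\]
with the value $0$ when the denominator vanishes. By \eqref{markov} and Markov's
inequality,
\begin{equation}\label{D}
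Q(D_{k,m}>t\mid\omega)\le e^{-t},\qquad t\ge0.
\end{equation}
The losses $Y_n$ need not be integrable, but their time averages are under
control.

\begin{lemma}\label{loss}
Almost surely, $\limsup_NN^{-1}\sum_{n<N}Y_n^2\le C$.
\end{lemma}

\begin{proof}
For integers $0\le t\le n$ let $E_{n,t}=\{Y_n>(\gamma+1)(t+1)\}$. We claim that
\begin{equation}\label{E}
Q(E_{n,t}\mid\mathcal G_{n-t})\le Ce^{-ct}.
\end{equation}
Start from $k=n-t$ and repeatedly replace $k$ by $k+\tau_k$, until reaching a
time $k_*$ with $\tau_{k_*}=\infty$. The variable $k_*-(n-t)$ is independent of
$\mathcal F_{n-t}$. By Proposition~\ref{perc}(a) it is a geometric sum of
independent variables with exponential tails, so it has an exponential tail.
Suppose that $k_*\le n$ and that $D_{k,n+1-k}\le t$ for all $k\in[n-t,n]$. If
$Z_{n+1}>0$, then
\[
Z_{n+1}\ge e^{-t}e^{-\gamma(t+1)}Z_{k_*}\ge e^{-(\gamma+1)(t+1)}Z_n.
\]
So $E_{n,t}$ does not occur, and \eqref{E} follows from \eqref{D}.

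By the Borel--Cantelli lemma, only finitely many $E_{n,n}$ occur. Hence for
large $n$,
\[
Y_n^2\le(\gamma+1)^2(1+R_n),\quad\text{where}\quad
R_n=\sum_{t=0}^n(2t+3)1_{E_{n,t}}.
\]
Let $\zeta_{n,t}=1_{E_{n,t}}-Q(E_{n,t}\mid\mathcal G_{n-t})$. It has second
moment at most $Ce^{-ct}$ and is orthogonal to $\zeta_{n',t}$ when $|n-n'|>t$.
Therefore
\[
\Bigl\|\sum_{n<N}\sum_{t\le n}(2t+3)\zeta_{n,t}\Bigr\|_2
\le\sum_{t\ge0}(2t+3)\bigl(CN(2t+1)e^{-ct}\bigr)^{1/2}\le C\sqrt N.
\]
Chebyshev's inequality, the Borel--Cantelli lemma and \eqref{E} give
$\limsup N^{-1}\sum_{n<N}R_n\le C$ along the squares. Since $R_n\ge0$, the same
holds along all integers.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Fix $m$. Let $\sigma_0=0$ and $\sigma_{i+1}=\sigma_i+\tau_{\sigma_i}\wedge m$.
Call the interval $[\sigma_i,\sigma_{i+1})$ \emph{successful} if
$\tau_{\sigma_i}>m$. In that case let
$\rho_i=\log Z_m\circ\vartheta_{\sigma_i,\xi_{\sigma_i}}$, and otherwise let
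$\rho_i=0$. The triples formed by the length, the indicator of success and
$\rho_i$ are i.i.d. On $\Omega_\infty$,
\begin{equation}\label{renewal}
\log Z_{\sigma_N}\ge\sum_{i<N}\rho_i-\sum_{k\in I_N}D_{k,m}-\sum_{n\in I_N'}Y_n.
\end{equation}
Here $I_N$ is the set of starting times of the successful intervals in
$[0,\sigma_N)$, and $I_N'$ is the union of the other intervals.

We have $\{\tau_0>m\}=A_m$ and $Q[\tau_0\wedge m]\ge mQ(A_m)$. As $\rho_i\le0$,
the law of large numbers gives
\[
\lim_N\frac1{\sigma_N}\sum_{i<N}\rho_i\ge\frac1mQ[\log Z_m\mid A_m],\qquad
\lim_N\frac{|I_N'|}{\sigma_N}\le\frac{Q[\tau_0;\tau_0<\infty]}{mQ(A_\infty)}
\le\frac Cm.
\]
Also $|I_N|\le\sigma_N/m$. Given $\omega$, the variables $(D_{k,m})_{k\ge0}$ are
independent, so \eqref{D} implies $\limsup_nn^{-1}\sum_{k<n}D_{k,m}^2\le2$. By
the Cauchy--Schwarz inequality and Lemma~\ref{loss}, the last two sums in
\eqref{renewal} are eventually at most $C\sigma_N/\sqrt m$. This proves
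\eqref{finitevol}, because $Z_n$ is monotone and $\sigma_{N+1}-\sigma_N\le m$.

To prove \eqref{weak}, consider the uniformly bounded variables
$(n^{-1}\log Z_n-\varphi_0)1_{A_n}$. Their negative parts tend to $0$ almost
surely, by \eqref{finitevol} and $A_\infty\subset\Omega_\infty$. Their means
have upper limit $0$, by the definition of $\varphi_0$. Hence they tend to $0$
in $L^1$. By Harris' inequality,
\[
Q(A_\infty)\,Q(Z_n\ge e^{(\varphi_0+\epsilon)n})
\le Q(A_n\cap\{Z_n\ge e^{(\varphi_0+\epsilon)n}\})\to0.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{key}}\label{keyproof}

Throughout this section $w\le1$. We have to show that rare environments do not
push $\psi$ above $\varphi_0$. If $\theta_f>0$, the polymer can reach such
environments by a long jump, so they are already accounted for in $\varphi_0$.
If $\theta_f=0$, we show that they are exponentially rare.

\subsection{The case $\theta_f>0$}\label{heavy}
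We claim that for $0<\theta<\theta_f$ and finite $S\subset\cS$,
\begin{equation}\label{claim}
\limsup_{n\to\infty}\frac1{n\theta}\log Q[(Z_n^S)^\theta]\le\varphi_0.
\end{equation}
Since $Z_n^S\le1$, this and \eqref{chain} give
$\theta'\Psi(\theta')\le\theta\varphi_0$ for all $\theta'\in\Theta$. Letting
$\theta$ and $\theta'$ tend to $\theta_f$, we get $\psi\le\varphi_0$.

To prove the claim, let $a$ be smaller than the left side of \eqref{claim}. In
particular $a<0$. The number of endpoints in $Z_m^S$ is polynomial in $m$, so
there are $m$ and $x$ such that $W=e^{-am}Z_m^S(x)$ satisfies
$Q[W^\theta]>1+\theta|a|m$. On the other hand,
\[
Q[W^\theta]\le1+\int_0^{|a|m}\theta e^{\theta u}Q(W\ge e^u)\,{\rm d}u.
\]
Thus $Q(W\ge e^u)\ge e^{-\theta u}$ for some $u>0$. Concatenating $k$
independent copies of this event, we obtain
\[
Q(Z_{km}^S\ge e^{akm+uk})\ge e^{-\theta uk}.
\]

Fix $\theta_1\in(\theta,\theta_f)$. For infinitely many $k$, at least
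$e^{\theta_1uk}$ steps $s$ satisfy $f(s)\ge e^{-uk}$, since otherwise
$\theta_f\le\theta_1$. Among them we can choose $ck^{-d}e^{\theta_1uk}$ at mutual
distances larger than $2km\max_{y\in S}|y|$. For the chosen steps, the events
\[
\{(1,s)\text{ is open and }Z_{km}^S\circ\vartheta_{1,s}\ge e^{akm+uk}\}
\]
are independent, and each has probability at least $qe^{-\theta uk}$. With
probability tending to one along these $k$, one of them occurs, and then
$Z_{km+1}\ge\kappa e^{akm}$. By \eqref{weak}, $a\le\varphi_0$. This proves
\eqref{claim}.

\subsection{The case $\theta_f=0$}\label{light}
We coarse grain with translates of $B_r$. The volume $V(r)=|B_r|$ may grow very
irregularly. We need scales at which the number of independent regions within
reach outweighs the entropy of the coarse graining.

\begin{lemma}\label{scale}
For every $K\in\N$ there is $L\in\N$ with the following property. For infinitely
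many $r\in\N$ there is $E=E(r)\ge0$ such that
\begin{equation}\label{goodscale}
V(t)\le e^{Et/r}V(r)\ \text{ for all }t\ge0,\qquad V(Lr)\ge e^{K(E-2)}V(r).
\end{equation}
For such $r$ and all $s,t\ge0$,
\begin{equation}\label{ruzsa}
|B_s-B_t|\le e^{E(s+t+2r)/r}V(r).
\end{equation}
\end{lemma}

\begin{proof}
For every $\lambda>0$ we have
$V(t)\le e^{\lambda t}\prod_{s\in\cS}(1-e^{-\lambda\chi(s)})^{-1}$. The product
is finite because $\theta_f=0$. Hence $\log V(t)=o(t)$, and we can define
\[
\Delta_i=\log\frac{V(2^{i+1})}{V(2^i)},\qquad
E_i=\max_{j\ge i}2^{i-j}\Delta_j.
\]
Take $r=2^i$ and $E=2E_i$. If $2^j\le t<2^{j+1}$ with $j\ge i$, then
\[
\log\frac{V(t)}{V(r)}\le\Delta_i+\dots+\Delta_j\le2^{j-i+1}E_i\le Et/r.
\]
So the first inequality in \eqref{goodscale} holds for every $i$. Put $H=2K$ and
$L=2^{H^2}$. The second inequality reads
\begin{equation}\label{records}
\Delta_i+\dots+\Delta_{i+H^2-1}\ge H(E_i-1).
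\end{equation}

Call $j$ a record if $E_j=\Delta_j$. There are infinitely many records, and
$E_j=E_{j+1}/2$ whenever $j$ is not one. If a record $j$ is preceded by $H$
non-records, then $i=j-H$ satisfies \eqref{records}, because $\Delta_j=2^HE_i$.
If this happens only finitely often, then eventually any $H$ consecutive
integers contain a record. In that case \eqref{records} holds for every large
$i$ with $E_i\le1+\inf_{j\ge i}E_j$, and there are infinitely many such $i$.

Finally, \eqref{ruzsa} follows from Ruzsa's triangle inequality
(see~\cite{TV}). Indeed, fix a representation $z=x-x'$ of each $z\in B_s-B_t$.
The map $(z,y)\mapsto(x+y,x'+y)$ is injective on $(B_s-B_t)\times B_r$. Hence
$|B_s-B_t|V(r)\le V(s+r)V(t+r)$.
\end{proof}

Since $\psi\le0$, we may assume that $\varphi_0<0$. Fix $\epsilon\in(0,1/3)$
with $\varphi_0+\epsilon<0$ and an integer $K\ge8+7/\epsilon$. Take $L$ from
Lemma~\ref{scale}, and call the integers $r$ provided by that lemma \emph{good}.
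By Proposition~\ref{perc}(b) there is $C_1$ such that, for all large integers
$R$,
\begin{equation}\label{reach}
Q\bigl(Z_{k_0R}(y_R+x)\ge e^{-C_1R}\bigr)\ge c,\qquad x\in B_R.
\end{equation}
Fix an integer $M\ge2C_1(L+1)/\epsilon$. As $P[e^{\chi(X_1)/2}]<\infty$, we can
also fix $\Gamma>0$ such that
\begin{equation}\label{costly}
P(\text{the first $n$ steps cost more than }\Gamma n)\le e^{\varphi_0n}
\quad\text{for all }n.
\end{equation}

Now let $S\subset\cS$ be any finite set containing $0$. It will be essential
that $M$ and $\Gamma$ do not depend on $S$. For a good $r$, put $\ell=Mr$. A path
of length $\ell$ is \emph{regular} if its steps outside $S$ have total cost at
most $r$. A site $(k,x)$ is \emph{exceptional} if the regular paths contribute
at least $e^{(\varphi_0+\epsilon)\ell}$ to $Z_\ell\circ\vartheta_{k,x}$. Let
$\pi_r$ be the probability that $\{0\}\times B_r$ contains an exceptional site.

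Write $\chi_S=\sum_{s\in S}\chi(s)$. For $r\ge\chi_S$ let
\[
F=\Bigl\{\lfloor r/\chi_S\rfloor\sum_{s\in S}a_ss:\
a_s\in\Z\cap[0,2M\chi_S]\Bigr\}.
\]
Then $|F|\le N:=(2M\chi_S+1)^{|S|}$, and $N$ does not depend on $r$. Dividing
multiplicities by $\lfloor r/\chi_S\rfloor$ with remainder, we see that
\begin{equation}\label{cover}
\text{every sum of at most $\ell$ elements of $S$ lies in }F+B_r.
\end{equation}

\begin{lemma}\label{rare}
For fixed $S$, we have $\pi_re^{(K-8)E}\to0$ as $r\to\infty$ through good
values.
\end{lemma}

\begin{proof}
Let $R=(L+1)r$, and let $\pi_r'$ be the probability that
$\{k_0R\}\times(y_R+B_R)$ contains an exceptional site. These exceptional sites
are determined by the environment after time $k_0R$. Condition on that
environment and apply \eqref{reach} to one of them. With probability at least
$c\pi_r'$,
\[
Z_{k_0R+\ell}\ge e^{-C_1R+(\varphi_0+\epsilon)\ell}
\ge e^{(\varphi_0+\epsilon/2)\ell}\ge e^{(\varphi_0+\epsilon/2)(k_0R+\ell)}.
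\]
Hence $\pi_r'\to0$ by \eqref{weak}.

Take a maximal set $\Lambda\subset B_{Lr}$ such that the sets $y+F+B_{3r}$,
$y\in\Lambda$, are disjoint. By maximality and Lemma~\ref{scale},
\[
|\Lambda|\ge\frac{V(Lr)}{N^2|B_{3r}-B_{3r}|}\ge N^{-2}e^{-2K}e^{(K-8)E}.
\]
By \eqref{cover}, a regular path started in $y+B_r$ stays in $y+F+B_{3r}$. So
the events that $\{0\}\times(y+B_r)$ contains an exceptional site are
independent for $y\in\Lambda$. Since $\Lambda+B_r\subset B_R$, we get
$1-(1-\pi_r)^{|\Lambda|}\le\pi_r'$. Therefore $\pi_r|\Lambda|\to0$.
\end{proof}

Given $S'\supset S$, call a path of length $n$ \emph{$(S,S')$-admissible} if its
cost is at most $\Gamma n$ and its steps in $S'\setminus S$ have total cost at
most $\epsilon n/M$. Put $b=(1-3\epsilon)(\varphi_0+\epsilon)+\epsilon$, so that
$b>\varphi_0$.

\begin{lemma}\label{admissible}
For every $S$ as above, there are $\ell\in\N$ and a finite set $S'$ with
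$S\subset S'\subset\cS$ such that the following holds for all $n=m\ell$. With
probability at least $1-e^{-m}$, the $(S,S')$-admissible paths contribute at
most $e^{bn}$ to $Z_n$.
\end{lemma}

\begin{proof}
Since $\epsilon(K-8)\ge7$, Lemma~\ref{rare} provides a good $r\ge\chi_S$ such
that, with $\ell=Mr$,
\begin{equation}\label{choice}
16e^2Ne^{7E}\pi_r^\epsilon\le e^{-1},\qquad e^{\epsilon\ell}\ge2.
\end{equation}
Then choose $S'$ so large that $\chi\ge\Gamma\ell/\epsilon$ on $\cS\setminus S'$
and
\[
\sum_{s\in\cS\setminus S'}e^{-\chi(s)/(\Gamma\ell)}\le1/\ell.
\]

Cut an admissible path into $m$ blocks of length $\ell$, and let $(i\ell,x_i)$,
$0\le i<m$, be their starting sites. A \emph{skeleton} of the path is any
sequence $(v_i)_{i<m}$ with $x_i\in v_i+B_r$ for all $i$. Each path has exactly
$V(r)^m$ skeletons. We count the sequences that are skeletons of some admissible
path.

Let $z_i$ be the sum of the steps outside $S'$ in block $i$. Those steps have
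total cost at most $\Gamma n$. By exponential weighting, the number of choices
for their times and values is at most
\[
e^{n/\ell}\Bigl(1+\sum_{s\in\cS\setminus S'}e^{-\chi(s)/(\Gamma\ell)}\Bigr)^n
\le e^{2m}.
\]
Let $t_i$ be the cost of the steps of block $i$ in $S'\setminus S$, divided by
$r$ and rounded up. Then $\sum_it_i\le2m$, which leaves at most
$\binom{3m}m\le8^m$ choices for $(t_i)$. We have $v_0\in-B_r$ and, by
\eqref{cover},
\[
v_{i+1}-v_i\in z_i+F+B_{(2+t_i)r}-B_r.
\]
By \eqref{ruzsa}, this set has at most $Ne^{(5+t_i)E}V(r)$ elements. So there
are at most $(8e^2Ne^{7E}V(r))^m$ skeletons in all.

Call a skeleton \emph{bad} if at least $\epsilon m$ of the sets
$\{i\ell\}\times(v_i+B_r)$ contain an exceptional site. Different blocks use
different time slices, so this has probability at most $2^m\pi_r^{\epsilon m}$.
If some admissible path has at least $\epsilon m$ exceptional starting sites,
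then all its $V(r)^m$ skeletons are bad. By Markov's inequality for the number of
bad skeletons and by \eqref{choice}, this has probability at most
\[
V(r)^{-m}\bigl(8e^2Ne^{7E}V(r)\bigr)^m2^m\pi_r^{\epsilon m}\le e^{-m}.
\]

Suppose that it does not happen. An admissible path has at most $\epsilon m$
blocks with a step outside $S'$, and at most $\epsilon m$ blocks with $t_i>1$.
Hence at least $(1-3\epsilon)m$ of its blocks are regular and start at a site
that is not exceptional. Fix the set of these blocks, and sum over the path block
by block, beginning with the last. Each of these blocks gives a factor at most
$e^{(\varphi_0+\epsilon)\ell}$, and each other block gives a factor at most $1$.
The total is at most $2^me^{(1-3\epsilon)(\varphi_0+\epsilon)n}\le e^{bn}$.
\end{proof}

A given pair $(S,S')$ may exclude paths that matter, but finitely many pairs
suffice to cover them all. Fix an integer $J\ge\Gamma M/\epsilon$. Start from
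$S^{(1)}=\{0\}$ and apply Lemma~\ref{admissible} successively, to get lengths
$\ell_j$ and sets $S^{(j+1)}=(S^{(j)})'$ for $j\le J$. The sets
$S^{(j+1)}\setminus S^{(j)}$ are disjoint. So every path of length $n$ and cost
at most $\Gamma n$ is $(S^{(j)},S^{(j+1)})$-admissible for some $j\le J$.

Let $\ell_*=\ell_1\cdots\ell_J$ and let $n$ be a multiple of $\ell_*$. By
\eqref{costly} and Lemma~\ref{admissible},
\[
Q\bigl(Z_n>(J+1)e^{bn}\bigr)\le Je^{-n/\ell_*}.
\]
As $Z_n\le1$, it follows that
$Q[Z_n^\theta]\le(J+1)e^{\theta bn}+Je^{-n/\ell_*}$. For $\theta\in(0,1]$ with
$\theta|b|\le1/\ell_*$, Lemma~\ref{moments} gives $\psi\le\Psi(\theta)\le b$.
Since $b\to\varphi_0$ as $\epsilon\to0$, Proposition~\ref{key} is proved.\qed

\section{Proof of Theorem~\ref{density}}\label{HD}

Let $\beta\le0$ and put $a=\max\{\beta,\theta_f^{-1}\log(1-p)\}$. This tends to
$-\infty$ as $(p,\beta)\to(1,-\infty)$. We have
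$Q[w^\theta]=1-p+pe^{\theta\beta}$, which lies between
$\max\{1-p,e^{\theta\beta}\}$ and twice that number.

\begin{proof}[Lower bound]
For $\theta\in\Theta$, \eqref{chain} and Jensen's inequality give
\[
\Psi(\theta)\ge\frac1\theta\log Q[Z_1^\theta]\ge\frac1\theta\log Q[w^\theta]
\ge a.
\]
By Theorem~\ref{formula}, $\varphi(p,\beta)\ge a$.
\end{proof}

\begin{proof}[Upper bound]
Take $n=1$ in \eqref{CV}. For each $\theta\in\Theta$,
\[
\varphi(p,\beta)\le\frac1\theta\log g(\theta)
\le\frac{\theta_f}\theta\,a+\frac1\theta\log\Bigl(2\sum_xf(x)^\theta\Bigr).
\]
The last term does not depend on $(p,\beta)$, and $\theta$ can be taken
arbitrarily close to $\theta_f$.
\end{proof}

\section*{Appendix}

We prove Proposition~\ref{perc}.

\smallskip\noindent\emph{Finite $\cS$.}
Let $\mathbb G$ be the group generated by $\cS$. It is nontrivial, since
$q_c(f)<q<1$. Take $S_0=\cS$, and let $A_j$ be the event that an open path of
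length $j$ starts at the origin. We write $\to$ for connection by an open path.
Hartarsky and Szab\'o prove the following for every $q>q_c(f)$, in the theorems
``Exponential death bounds'' and ``At least linear growth''
of~\cite[Section~4.2]{HS}. There are $c>0$ and a vector $v$ in the real span of
$\mathbb G$ such that
\[
Q(A_n\setminus A_\infty)\le e^{-cn}
\]
and, for all $x\in\mathbb G$ with $|x-nv|<cn$,
\[
Q\bigl(A_\infty,\ \{0\}\times\mathbb G\to(n,x),\ (0,0)\not\to(n,x)\bigr)
\le e^{-cn}.
\]
The first estimate gives (a). Reversing paths, we find that
$Q(\{0\}\times\mathbb G\to(n,x))\ge qQ(A_\infty)$. By Harris' inequality and the
second estimate,
\[
Q((0,0)\to(n,x))\ge qQ(A_\infty)^2-e^{-cn}
\]
for the same $x$. Now (b) follows by taking $k_0>2c^{-1}\max_{s\in\cS}|s|$ and a
point $y_r\in\mathbb G$ closest to $k_0rv$.

\smallskip\noindent\emph{Infinite $\cS$.}
We embed an oriented site percolation on $\N\times\Z$ with steps $\{0,1\}$. Fix
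$\delta>0$ such that the parameter $1-2\delta$ is supercritical for it. Choose a
finite set $T\subset\cS$ containing $0$, of size $h$ with $(1-q)^h\le\delta$.
Let $N\ge2$ be a large integer, to be fixed below. Choose
$u_1,\dots,u_{2N}\in\cS$ with
\[
|u_1|>3(h+1)\max_{t\in T}|t|,\qquad|u_{l+1}|\ge10|u_l|.
\]
Put $U_0=\{u_1,\dots,u_N\}$, $U_1=\{u_{N+1},\dots,u_{2N}\}$ and
$S_0=T\cup U_0\cup U_1$. Let $\bar t,\bar u_0,\bar u_1$ be the sums of the
elements of $T,U_0,U_1$. Let $b=\bar u_1-\bar u_0$ and $k_0=N+h+1$. Given any
sequence $s_1,s_2,\dots$ in $\cS$, define the cells
\[
\mathcal C(i,j)=\{ik_0\}\times
\bigl(i(\bar t+\bar u_0)+s_1+\dots+s_i+jb+T\bigr),\qquad i\ge0,\ j\in\Z.
\]
The sites of a cell are labelled by $T$.

For $e\in\{0,1\}$ and $t,t'\in T$, we join site $t$ of $\mathcal C(i-1,j-e)$ to
site $t'$ of $\mathcal C(i,j)$ by $N!$ paths, called \emph{links}, one for each
ordering of $U_e$. The steps of a link are, in this order: the first element of
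$U_e$; the elements of $T\setminus\{t\}$ in a fixed order; $t'$; $s_i$; and the
other $N-1$ elements of $U_e$. Call $(i,j)$ \emph{occupied} if $\mathcal C(i,j)$
contains an open site and, for each of the $2h^2$ triples $(e,t,t')$, some link
has all its interior sites open. By shear invariance, the probability of this
event depends neither on $(i,j)$ nor on the sequence $(s_i)$.

We first show that this probability is at least $1-2\delta$ for large $N$, by a
second moment computation as in~\cite{FP}. Fix $(e,t,t')$ and take two
independent uniform orderings of $U_e$. Let $J$ be the number of
$l\in\{1,\dots,N-1\}$ for which their first $l$ elements form the same set.
Distinct subsets of $U_e$ have distinct sums, so the two links share at most
$(h+2)J$ interior sites. Hence some link has an open interior with probability
at least $1/\mathbb E[z^J]$, where $z=q^{-(h+2)}$. For $1\le l<N$,
\[
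\mathbb E\binom Jl=\frac1{N!}
\sum_{\substack{n_0+\dots+n_l=N\\ n_0,\dots,n_l\ge1}}n_0!\cdots n_l!
\le\frac{4^l(N-l)!}{N!}\le\frac{4^l}{N(l-1)!}.
\]
The first inequality follows by induction on $l$ from
$\sum_{i=1}^{n-1}i!(n-i)!\le4(n-1)!$. Thus $\mathbb E[z^J]\le1+4ze^{4z}/N$. A
union bound over the triples gives the claim, and we fix $N$ accordingly.

Next we show that the occupation events are independent. Different values of $i$
use different time slices. Fix $i$ and a time in $((i-1)k_0,ik_0]$. Up to a
translation that does not depend on $j$, the sites used for $(i,j)$ at that time
have the form
\[
(j-e)b+\sum_{u\in W}u+y,\qquad|y|\le(h+1)\max_{t\in T}|t|.
\]
Before time $ik_0$, the set $W$ is a nonempty proper subset of $U_e$. At time
$ik_0$ we may take $e=0$ and $W=\emptyset$. Suppose that such a site is also used
for some $j'\ne j$, with data $e',W',y'$. Then
\[
\sum_la_lu_l=y'-y,\qquad a_l=\pm(j-e-j'+e')+1_W(u_l)-1_{W'}(u_l),
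\]
with the sign $-$ on $U_0$ and $+$ on $U_1$. The integers $a_l$ do not all
vanish. Indeed, they are non-constant on $U_e$ if $e\ne e'$, and nonzero on
$U_{1-e}$ if $e=e'$. Let $l_*$ be the largest index with $a_{l_*}\neq0$. Then
$|a_l|\le|a_{l_*}|+2\le3|a_{l_*}|$ for all $l$. It follows that
$|\sum_la_lu_l|\ge\frac23|u_{l_*}|>|y'-y|$, a contradiction.

The occupied sites therefore form a supercritical independent percolation with
steps $\{0,1\}$, to which the finite case applies. By induction, an occupied path
from $(0,0)$ to $(i,j)$ yields an open path, made of links, from the origin to
every open site of $\mathcal C(i,j)$.

For (a), take all $s_i=0$. Let $A_j$ be the event that there are both an occupied
path of length $\lfloor j/k_0\rfloor$ from $(0,0)$ and an open path of length $j$
from the origin with steps in $S_0$. Then $A_\infty$ is the event that an infinite
occupied path starts at $(0,0)$. The required bounds follow from the finite case.

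For (b), the finite case provides integers $j_r$ such that, for large $r$, an
occupied path joins $(0,0)$ to $(r,j_r)$ with probability at least $c$. Put
$y_r=r(\bar t+\bar u_0)+j_rb$. Since $\chi\ge1$, we can write any $x\in B_r$ as
$s_1+\dots+s_r$ with $\sum_i\chi(s_i)\le r+r\chi(0)$, by padding with zeros. For
this sequence, $(k_0r,y_r+x)$ is the site of $\mathcal C(r,j_r)$ with label $0$.
By Harris' inequality, with probability at least $cq$ this site is open and the
occupied path exists. Apart from the $s_i$, the resulting open path has all its
steps in $S_0$. Its cost is therefore at most $Cr$.\qed

\end{document}
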